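# The multiple-point schemes of a finite map of corank two and codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite map $f\colon X\to Y$, the $(r-1)$-th Fitting ideal of $f_*\mathcal O_X$ defines a scheme $N_r$ of target $r$-fold points, with preimage $M_r$. Suppose that $X$ and $Y$ are smooth and that $\dim Y=\dim X+1$. Kleiman, Lipman, and Ulrich described these schemes for maps of corank at most 1. We treat corank 2, for every $r$, in every characteristic, and more generally for complete intersection maps over any locally Noetherian base.

If $N_r$ has codimension $r$, then $M_r$ and $N_r$ are Cohen–Macaulay and $f_*[M_r]=r[N_r]$. If also $N_{r+1}$ has codimension $r+1$, then its ideal in $N_r$ is the conductor of a finite Cohen–Macaulay algebra. The blowup of that ideal is the main part of the Hilbert scheme $\mathrm{Hilb}^r_f$. The proofs rest on a vanishing theorem for the dual tautological bundle on the Hilbert scheme of the plane over $\mathbb Z$. Some bound on the corank is necessary: in corank 5, the scheme $N_r$ can have codimension $r$ and an embedded component.

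## 1. Introduction

**(1.1) Overview.** Let $f\colon X\to Y$ be a finite map of locally Noetherian schemes. Let $N_r\subset Y$ be cut out by the $(r-1)$-th Fitting ideal of $f_*\mathcal O_X$, and put $M_r:=f^{-1}N_r$. Thus a point lies on $N_r$ when its fiber has length at least $r$. Write $h\colon\mathrm{Hilb}^r_f\to Y$ for the Hilbert scheme of length-$r$ subschemes of the fibers, $\mathrm{Univ}^r_f$ for the universal subscheme, and $\mathcal J_r$ for the ideal of $N_{r+1}$ in $N_r$.

Suppose that $f$ is a local complete intersection of codimension 1. Then $N_r$ ought to have codimension $r$. The corresponding minors of a generic square matrix have codimension $r^2$, so determinantal theory does not apply directly. For curvilinear maps, those of corank at most 1, Gruson and Peskine [12] used a primitive element to rewrite the Fitting ideal as an ideal of maximal minors. This description underlies the curvilinear results of Mond and Pellikaan [20] and the theory of Kleiman, Lipman, and Ulrich [17]. In higher corank, $N_r$ is known to be Cohen–Macaulay, when of codimension $r$, for $r\le3$; see [20], [18], and the recent study of multi-germs [22]. I know of no earlier theorem of this kind for $r\ge4$.

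We extend the theory to corank 2, for all $r$. Theorem (3.1) says that no component of $N_r$ has codimension above $r$. If the ideal of $N_r$ has grade $r$, then $M_r$ and $N_r$ are perfect and
$$f_*[M_r]=r[N_r].$$
Theorem (4.1) locates the blowups $\mathrm{Bl}(N_r,N_{r+1})$ and $\mathrm{Bl}(M_r,M_{r+1})$ inside $\mathrm{Hilb}^r_f$ and $\mathrm{Univ}^r_f$, and says when equality holds. Theorem (4.2) shows that $\mathcal J_r$ is a conductor. Nothing is assumed about $N_s$ for $s<r$.

The proof reduces to a generic map over $\mathbb Z$, studied in Section 2. For that map we show that $\mathcal J_r=h_*\mathcal O(2)$, where $\mathcal O(1)$ is the determinant of the tautological bundle. The relative canonical sheaf of $h$ is $\mathcal O(3)$. So, by duality, $\mathcal J_r$ is perfect provided that $\mathcal O(1)$ and $\mathcal O(2)$ have no higher direct images. Perfection then passes from $N_r$ to $N_{r+1}$. Similar inductions are used for secant varieties by Ein, Niu, and Park [8] and by Agostini and Park [1].

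In corank 2 the map $h$ is not finite, and the vanishing is the main difficulty. It comes from Theorem (6.1), proved in the last section. If $T$ is the tautological bundle on $\mathrm{Hilb}^n(\mathbb A^2_{\mathbb Z})$, and $\Phi$ is a tensor product of exterior and divided powers of total degree $l$, then
$$H^i\bigl(\Phi(T^*)(m)\bigr)=0\quad\text{for } i\ge\max(l,1)\text{ and }m\ge0.$$
The theorem also gives generators of $H^0(\mathcal O(m))$. In characteristic 0, these generators and the case $l=0$ are due to Haiman [13], [14]. Our proof uses instead an identity of Arbesfeld [2] among Euler characteristics. It also borrows two ideas: adding a point by a correspondence, as in Nakajima [21], and taking local cohomology along a half-dimensional subvariety, as in Koppensteiner [19].

**(1.2) Applications.** Let $f\colon(\mathbb C^n,S)\to(\mathbb C^{n+1},0)$ be a finite multi-germ of corank at most 2 whose scheme $N_{n+1}$ has finite length $\mu>0$. In a one-parameter unfolding, $N_{n+1}$ is a Cohen–Macaulay curve by (3.1), hence flat over the parameter. So a perturbation of $f$ whose $(n+1)$-fold points are normal crossings has exactly $\mu$ of them. For $n=3$, this counts quadruple points.

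Next, let $W\subset\mathbb P^n$ be a local complete intersection of codimension 3. Let $Y$ be the variety of planes that meet $W$ in a finite scheme, and let $X$ be the incidence scheme. Then $X\to Y$ satisfies our hypotheses. Hence the scheme of $r$-secant planes is Cohen–Macaulay wherever it has codimension $r$.

**(1.3) Hypotheses.** The equation $\mathrm{Hilb}^r_f=\mathrm{Bl}(N_r,N_{r+1})$ needs a hypothesis that is automatic in corank 1: no component of $\mathrm{Hilb}^r_f$ may lie over $N_{r+1}$. For the germ $(x^2,\,y^2,\,xy+x^3+y^3)$, the fiber of $\mathrm{Hilb}^2_f$ over the origin is a projective line, whereas the blowup of the curve $N_2$ is finite.

The bound on the corank is examined in Section 5. For the generic map of corank 3, the Hilbert scheme is not always Cohen–Macaulay, so 2 is the best bound for the theory as a whole. For the generic map of corank 4, some $N_r$ is not even equidimensional. In corank 5, Theorem (3.1) itself is false.

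I have not been able to decide whether Theorem (3.1) alone holds in coranks 3 and 4. Also, the results of [17] on self-linkage, on the conductor of $\mathrm{Univ}^r_f\to M_r$, and on maps that are not complete intersections are not extended here.

## 2. The generic map

**Definition (2.1)** Call a finite map $f\colon X\to Y$ of locally Noetherian schemes *admissible* if it is a local complete intersection and if, for every $x\in X$,
$$\dim\mathcal O_{X,x}=\dim\mathcal O_{Y,fx}-1\quad\text{and}\quad\dim_{k(x)}\Omega^1_f(x)\le2.$$
The last dimension is the *corank* of $f$ at $x$.

**Notation (2.2)** Put $\mathbb H_n:=\mathrm{Hilb}^n(\mathbb A^2_{\mathbb Z})$. Let $T=T_n$ be its tautological algebra of rank $n$, and put $\mathcal O(1):=\det T$. An *alternant* is a section $a_1\wedge\dots\wedge a_n$ of $\mathcal O(1)$ with $a_i\in\mathbb Z[x,y]$. The polynomials of degree less than $n$ generate $T_n$.

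By Fogarty [11], $\mathbb H_n$ is smooth over $\mathbb Z$, with geometrically integral fibers of dimension $2n$. Its canonical sheaf is trivialized by the form $\prod dx_i\wedge dy_i$. Indeed, this holds over $\mathbb C$ [13, §3.6], and the form has no zero or pole along a fiber.

Let $\mathbb G_n$ parametrize the pairs $Z'\subset Z$ of lengths $n-1$ and $n$. It has proper projections
$$\rho\colon\mathbb G_n\to\mathbb A^2\times\mathbb H_{n-1},\qquad\sigma\colon\mathbb G_n\to\mathbb H_n,$$
and $\rho$ is the projectivization of the universal ideal. The scheme $\mathbb G_n$ is also smooth over $\mathbb Z$, with geometrically integral fibers of dimension $2n$ (see [6] over $\mathbb C$). Indeed, adding constants to a minimal Hilbert–Burch matrix gives a flat deformation, so the entries of the universal matrix have independent differentials. Hence $\rho$ is locally a smooth pullback of the projectivized cokernel of a generic $m\times(m-1)$ matrix.

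**Definition (2.3)** Fix $e\ge d\ge1$. Let $f_0$ be the generic polynomial in $x,y$ of degree less than $e$. Let $f_1-x^d$ and $f_2-y^d$ be generic polynomials of degree less than $d$. Let $R$ be the polynomial ring over $\mathbb Z$ in all the coefficients, and put
$$C:=R[x,y]/(f_1,f_2),\qquad B:=C/f_0C.$$
Call $f\colon\operatorname{Spec}B\to\operatorname{Spec}R$ the *generic map*. Write $F_r$ for the $r$-th Fitting ideal of $B$, with $F_{-1}=0$.

Eliminating the constant terms shows that $B$ is a polynomial ring over $\mathbb Z$. The $R$-module $C$ is free of rank $c:=d^2$. By [24], its dual $C^*$ is a free $C$-module on a form $\tau$ such that the trace is $\gamma\tau$, where $\gamma$ is the Jacobian of $(f_1,f_2)$. So $B$ is the cokernel of the symmetric map
$$\psi\colon C^*\to C,\qquad a\tau\mapsto af_0.$$

Let $r\le d$. The scheme $H_r:=\mathrm{Hilb}^r_f$ is the zero scheme in $\mathbb H_r\times Y$ of the section $(f_0,f_1,f_2)$ of $T^{\oplus3}$. Since the polynomials of degree less than $d$ generate $T$, this section is regular, and $H_r$ is a bundle of affine spaces over $\mathbb H_r$. Thus $H_r$ is smooth over $\mathbb Z$ with integral fibers, $\dim H_r=\dim Y-r$, and $\omega_{H_r/Y}=\mathcal O(3)$. For a vector bundle $\mathcal F$ on $H_r$, duality gives
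$$\mathbf R\mathrm{Hom}_R\bigl(\mathbf R\Gamma(\mathcal F),R\bigr)=\mathbf R\Gamma\bigl(\mathcal F^*(3)\bigr)[-r].\tag{2.3.1}$$

**Proposition (2.4)** *An admissible map to the spectrum of a local ring $S$ with infinite residue field is a base change of a generic map, and $d$ may be taken arbitrarily large.*

**Proof.** By [17, (2.8)(3)], a finite $S$-algebra of corank at most 2 has two generators. So the source has a coordinate ring $S[x,y]/I$. At each of the finitely many maximal ideals containing it, $I$ is generated by a regular sequence, of length 3 by the condition on dimensions. Choose $a_0,a_1,a_2\in I$ that generate $I$ at all these ideals.

Choose monic polynomials $p(x),q(y)\in I$ of the same degree. For large $N$, put $f_1:=a_1+p^N$ and $f_2:=a_2+q^N$. These have the required form, and they agree with $a_1,a_2$ modulo $I^2$. Hence $I$ becomes locally principal in the semilocal ring $S[x,y]/(f_1,f_2)$, and so principal. Take $f_0$ to be a lift of a generator. ∎

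**Theorem (2.5)** *Let $f$ be generic, let $1\le r\le d-2$, and put $D:=h^{-1}N_{r+1}$. Then $F_r/F_{r-1}=H^0(H_r,\mathcal O(-D))$. The $R$-modules*
$$R/F_{r-1},\qquad B/F_{r-1}B,\qquad F_r/F_{r-1},\qquad H^0(H_r,\mathcal O)$$
*are flat over $\mathbb Z$ and perfect of grade $r$.*

**Proof.** We use the two lemmas below, which also allow $r=0$. By (2.6) and (2.7)(2), the map $F_r\to H^0(\mathcal O(-D))$ is surjective. By (2.7)(3), so is $F_rB\to H^0(T(-D))$.

Let $I_r$ be the kernel of $R\to H^0(H_r,\mathcal O)$. It is the radical of $F_{r-1}$. We have $I_0=F_{-1}$; suppose that $I_r=F_{r-1}$. An element of $I_{r+1}$ vanishes on the reduced divisor $D$, so it agrees on $H_r$ with an element of $F_r$. Hence $I_{r+1}=F_r$, and $F_r/F_{r-1}=H^0(\mathcal O(-D))$.

For $r\ge1$, the scheme $\mathrm{Univ}^r_f$ maps onto $M_r$. It is reduced, and so is its restriction to $D$, because each is finite, flat, and generically étale over an integral scheme. The same induction, begun with $\mathrm{Univ}^1_f=X$, shows that $F_{r-1}B$ is the kernel of $B\to H^0(H_r,T)$ and that
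$$F_rB/F_{r-1}B=H^0(T(-D)).$$

All four modules thus embed in modules of sections on $H_r$, so they are flat over $\mathbb Z$. They have grade $r$ by (2.6). By (2.7)(4), the modules $F_j/F_{j-1}$, $F_jB/F_{j-1}B$, and $H^0(H_j,\mathcal O)$ have projective dimension at most $j$. Induction on $r$ now gives $R/F_{r-1}$ and $B/F_{r-1}B$ projective dimension at most $r$. ∎

**Lemma (2.6)** *Let $f$ be generic, and let $0\le r\le d-2$.*

(1) *The set $N_r$ and its fibers over $\mathbb Z$ are irreducible of codimension $r$. Over a general point of each fiber, $X$ consists of $r$ reduced geometric points.*

(2) *There is an injection $\delta\colon\mathcal O(2)\to\mathcal O$ on $H_r$ whose image is the ideal of $D$. It carries the $R$-span of the products of two alternants onto the image of $F_r$.*

(3) *The divisor $D$ is integral and flat over $\mathbb Z$, and $T$ is étale at its generic point.*

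**Proof.** For $j\le d$, the image of $H_j$ is the set $N_j$. In each characteristic, a general point of $H_j$ represents a reduced subscheme, and a finite scheme has only finitely many of those. So $h$ is generically finite, and $N_j$ has codimension $j$. Applying this with $j=r$ and $j=r+1$ gives (1). The same reasoning gives (1) for $N_{r+1}$. Moreover, by the basic property of Fitting ideals, $H_j\to N_j$ is an isomorphism of schemes off $N_{j+1}$.

Let $\mathcal I$ be the kernel of $C\otimes\mathcal O\to T$ on $H_r$. There $\psi$ has its image in $\mathcal I$. Being symmetric, it factors as
$$C^*\otimes\mathcal O\longrightarrow\mathcal I^*\xrightarrow{\ \psi'\ }\mathcal I\longrightarrow C\otimes\mathcal O.$$
Since $\det\mathcal I=\mathcal O(-1)$, the determinant of $\psi'$ is a map $\delta\colon\mathcal O(2)\to\mathcal O$. The surjection $\bigwedge^{c-r}C^*\to\det\mathcal I^*$ identifies with $\bigwedge^rC\to\det T$. So the minors of $\psi$ of size $c-r$ span the image under $\delta$ of the products of two alternants. Also $\delta\ne0$, because $N_{r+1}\ne N_r$. This proves (2).

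Let $G$ be the preimage of $H_{r+1}$ in $\mathbb G_{r+1}\times Y$. It is a bundle of affine spaces over $\mathbb G_{r+1}$, and it maps onto $D$. So $D$ is irreducible, and its generic point lies over the generic point $\nu$ of $N_{r+1}$.

The algebra $C$ is étale at $\nu$, since it is so at the point $(f_0,f_1,f_2)=(0,x^d-1,y^d-1)$ over $\mathbb Q$. Over the strict henselization of $R_\nu$, it splits, and $f_0$ becomes a vector $(g_i)$ with exactly $r+1$ nonunit entries $g_0,\dots,g_r$. These define $N_{r+1}$, which is isomorphic to $H_{r+1}$ at $\nu$. So they form a regular system of parameters. Hence $N_r$ is the union of the coordinate axes, $H_r$ is their disjoint union, and $D$ consists of their reduced origins. This proves (3). ∎

**Lemma (2.7)** *Let $f$ be generic, and let $0\le r\le d-2$. The following statements hold on $H_r$.*

(1) *For $m\ge0$, the bundles $\mathcal O(m)$ and $T^*(m)$ have no higher cohomology. This holds on $H_{r+1}$ too.*

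(2) *For $m\ge1$, the products of $m$ alternants span $H^0(\mathcal O(m))$ over $R$.*

(3) *The bundle $T(2)$ has no higher cohomology, and $B\otimes H^0(\mathcal O(2))\to H^0(T(2))$ is surjective.*

(4) *The modules $H^0(T(2))$ and $H^0(\mathcal O(m))$, for $0\le m\le3$, have projective dimension at most $r$.*

**Proof.** Resolve $\mathcal O_{H_r}$ by the Koszul complex, whose $l$-th term is $\bigwedge^l(T^{*\oplus3})$. By (6.1), this term twisted by $\mathcal O(m)$ has no cohomology in degrees $\ge\max(l,1)$. Twisted by $T^*(m)$, it has none in degrees $>l$. Hence (1) holds, and $H^0(\mathbb H_r\times Y,\mathcal O(m))$ maps onto $H^0(H_r,\mathcal O(m))$. So (2) follows from (6.1)(2).

For (3), we need a remark. Let $\mathcal F$ be a sheaf on a regular scheme, with local presentations $\mathcal O^b\to\mathcal O^a\to\mathcal F\to0$ such that $\mathbb P(\mathcal F)$ has codimension $b$ in $\mathbb P^{a-1}$. Then the derived direct image of $\mathcal O_{\mathbb P(\mathcal F)}(1)$ is $\mathcal F$. Indeed, in its Koszul resolution, the terms of index $0$ and $1$ give the presentation. A term of index $j\ge2$ has cohomology only if $j>a$, and then only in degree $a-1$. So it contributes in total degree at most $-2$.

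On the scheme $G$ above, put $\mathcal L:=\ker(T_{r+1}\to T_r)$. Let $\mathcal K$ be the ideal of $\mathrm{Univ}^r_f$ in $H_r\times_YX$. Then $G=\mathbb P(\mathcal K)$ over $H_r\times\mathbb A^2$, with tautological quotient $\mathcal L$. Also $G=\mathbb P(T_{r+1}^*)$ over $H_{r+1}\times\mathbb A^2$, with tautological quotient $\mathcal L^{-1}$; here $T^*_{r+1}$ is viewed as the canonical module of the universal subscheme.

By the Hilbert–Burch theorem, these two sheaves have presentations with $b=a+2$ and $b=a+1$, respectively. Since $\dim G=\dim H_{r+1}$, the remark applies to both. As $\det T_{r+1}=\det T_r\otimes\mathcal L$, we obtain
$$H^i(\mathcal K(2))=H^i\bigl(G,(\det T_r)^2\otimes\mathcal L\bigr)=H^i\bigl(H_{r+1},T^*(2)\bigr).$$
This vanishes for $i>0$ by (1). Now twist by $\mathcal O(2)$ the exact sequences
$$0\to T^*\to C^*\otimes\mathcal O\to C\otimes\mathcal O\to B\otimes\mathcal O\to0,\qquad0\to\mathcal K\to B\otimes\mathcal O\to T\to0.$$
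The first is exact because $\psi'$ is injective. It shows that $B\otimes\mathcal O(2)$ has no higher cohomology, and has sections $B\otimes H^0(\mathcal O(2))$. The second then gives (3).

Finally, (4) follows from (1), (3), and (2.3.1). ∎

## 3. The multiple-point schemes

**Theorem (3.1)** *Let $f\colon X\to Y$ be admissible, and let $r\ge1$. The components of $N_r$ have codimension at most $r$ in $Y$, and those of $M_r$ have codimension at most $r-1$ in $X$.*

*Suppose that the ideal of $N_r$ has grade at least $r$, as it does when $N_r$ has pure codimension $r$ and $Y$ satisfies Serre's condition $(\mathrm S_r)$. Then:*

(1) *$\mathcal O_{N_r}$ and $f_*\mathcal O_{M_r}$ are perfect of grade $r$ over $\mathcal O_Y$;*

(2) *$\mathcal O_{M_r}$ is perfect of grade $r-1$ over $\mathcal O_X$;*

(3) *every component of $M_r$ dominates a component of $N_r$, and $f_*[M_r]=r[N_r]$.*

*In particular, $M_r$ and $N_r$ are then Cohen–Macaulay if $Y$ is.*

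**Proof.** We may assume that $Y=\operatorname{Spec}S$ with $(S,\mathfrak m)$ local. After the faithfully flat extension $S\to S[u]_{\mathfrak mS[u]}$, the residue field is infinite. By (2.4), $f$ then comes from a generic map with $d\ge r+3$.

By (2.5), $R/F_{r-1}$ and $B/F_{r-1}B$ are perfect of grade $r$ over $R$. So $B/F_{r-1}B$ is Cohen–Macaulay of pure codimension $r-1$ in the regular ring $B$, and hence perfect over $B$. Now (3.2)(1) gives both bounds on the codimension.

Assume the condition on the grade. Then (3.2)(2) gives (1). Since $f$ is a local complete intersection of codimension 1, we have $\operatorname{depth}\mathcal O_{X,x}=\operatorname{depth}\mathcal O_{Y,fx}-1$. So the ideal of $M_r$ has grade at least $r-1$, and (3.2)(2) gives (2).

A generic point of $M_r$ has codimension at most $r-1$. Its image has codimension at most $r$, and so is a generic point of $N_r$. The equation in (3) follows from (3.2)(3), applied to $B/F_{r-1}B$ at each generic point of $N_r$. ∎

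**Lemma (3.2)** *Let $M$ be a perfect module of grade $r$, with support $V(I)$, over a Noetherian ring $R$. Let $S$ be a Noetherian $R$-algebra.*

(1) *Every minimal prime of $IS$ has height at most $r$.*

(2) *If $\operatorname{grade}IS\ge r$, then a projective resolution of $M$ of length $r$ remains acyclic over $S$. So $M\otimes S$ is zero or perfect of grade $r$, and forming $\operatorname{Ext}^r(M,R)$ commutes with this base change.*

(3) *Let $R$ be as in (2.3), let $r\le d-2$, and let $I=F_{r-1}$. Suppose that $M$ is a $\mathbb Z$-flat $R/I$-module, free of rank $m$ at the generic point of each fiber of $N_r$ over $\mathbb Z$. If $S$ is local, and $IS$ has grade $r$ and finite colength, then $\ell(M\otimes S)=m\,\ell(S/IS)$.*

**Proof.** Localized at a minimal prime of $IS$, the resolution becomes a free complex of length $r$ with nonzero homology of finite length. So (1) follows from the intersection theorem [23]. Assertion (2) is [4, (3.5)].

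For (3), the kernel of $S\otimes_{\mathbb Z}R\to S$ is generated by a regular sequence $\mathbf a$. By (2) and flatness, $\ell(M\otimes_RS)$ is the Euler characteristic of the Koszul complex of $\mathbf a$ on $S\otimes_{\mathbb Z}M$. That number is a multiplicity. So it depends linearly on the lengths of $S\otimes_{\mathbb Z}M$ at the minimal primes of $S\otimes_{\mathbb Z}R/I$ [25, IV.A, V.A]. These primes lie over the generic points of the fibers of $N_r$. There $M$ agrees with $(R/I)^m$, to which the same reasoning applies. ∎

## 4. The Hilbert scheme

**Theorem (4.1)** *Let $f$ be admissible, and let $r\ge1$.*

(1) *The blowups $\mathrm{Bl}(N_r,N_{r+1})$ and $\mathrm{Bl}(M_r,M_{r+1})$ are the scheme-theoretic closures, in $\mathrm{Hilb}^r_f$ and $\mathrm{Univ}^r_f$, of the parts lying off $N_{r+1}$.*

(2) *Suppose that $Y$ is Cohen–Macaulay, that $N_r$ has pure codimension $r$, and that no irreducible component of $\mathrm{Hilb}^r_f$ maps into $N_{r+1}$. Then $h$ is a local complete intersection, and*
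$$\mathrm{Hilb}^r_f=\mathrm{Bl}(N_r,N_{r+1}),\qquad\mathrm{Univ}^r_f=\mathrm{Bl}(M_r,M_{r+1}).$$
*Both schemes are Cohen–Macaulay. Moreover, $R^ih_*\mathcal O=0$ for $i>0$, and $h_*\mathcal O$ is perfect of grade $r$.*

**Proof.** Closures and blowups commute with flat base change, so we may reduce, as in (3.1), to a base change $R\to S$ of a generic map.

The products of two alternants embed $\mathrm{Hilb}^r_f$ in a projective space over $S$. The corresponding minors of $\psi$ embed the blowup in the same space. By (2.6)(2), the two systems of coordinates differ by the factor $\delta$, which is invertible off $N_{r+1}$. So the two subschemes agree there, and the blowup is the closure of this common part. The same argument over $X$ completes (1).

In (2), $\mathrm{Hilb}^r_f$ is cut out of the Cohen–Macaulay scheme $\mathbb H_r\times Y$ by a section of a bundle of rank $3r$. Each component is birational to a component of $N_r$, and so has codimension $3r$. Hence the section is regular, and $\mathrm{Hilb}^r_f$ is Cohen–Macaulay. So is $\mathrm{Univ}^r_f$, being finite and flat over it. Neither has an associated point over $N_{r+1}$, so (1) gives the two equations.

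Finally, the Koszul complex is a resolution both over $R$ and over $S$. Hence
$$\mathbf Rh_*\mathcal O=H^0(H_r,\mathcal O)\otimes^{\mathbf L}_RS.\tag{4.1.1}$$
Now apply (2.5) and (3.2)(2). ∎

**Theorem (4.2)** *Let $f$ be admissible, and let $r\ge1$. Suppose that the ideals of $N_r$ and $N_{r+1}$ have grades at least $r$ and $r+1$. Then $\mathcal E_r:=\mathcal Hom(\mathcal J_r,\mathcal O_{N_r})$ is a finite birational $\mathcal O_{N_r}$-algebra, perfect of grade $r$ over $\mathcal O_Y$. Its conductor is $\mathcal J_r$, and the cycle of $\mathcal E_r/\mathcal J_r$ is $(r+1)[N_{r+1}]$.*

*If the hypotheses of (4.1)(2) also hold, then $\mathcal E_r=h_*\mathcal O$ and $h_*[h^{-1}N_{r+1}]=(r+1)[N_{r+1}]$.*

**Proof.** Reduce again to a base change $R\to S$. Let $J\subset O\subset E$ be the modules of Lemma (4.3), tensored with $S$, and write $M^\vee:=\operatorname{Ext}^r_S(M,S)$. By (3.2)(2), these modules and their duals are perfect of grade $r$. So they have no associated point on $N_{r+1}$. The maps $J\to O\to E$ are isomorphisms off $N_{r+1}$, so they remain injective, and $J$ is the ideal $\mathcal J_r$.

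Put $\omega:=O^\vee$. For finite $O$-modules, $M^\vee=\operatorname{Hom}_O(M,\omega)$, and $M^{\vee\vee}=M$ when $M$ is perfect of grade $r$. By (4.3), the maps
$$E\otimes\omega\to J^\vee\quad\text{and}\quad J\otimes\omega\to E^\vee$$
are surjective. Their kernels are supported on $N_{r+1}$. Apply $\operatorname{Hom}_O(-,\omega)$, and use $\operatorname{Hom}_O(\omega,\omega)=O$. The result is
$$\operatorname{Hom}_O(E,O)=J\quad\text{and}\quad\operatorname{Hom}_O(J,O)=E.$$

For the generic map, $E/J=H^0(\mathcal O_D)$ is flat over $\mathbb Z$ and perfect of grade $r+1$. It is free of rank $r+1$ on $N_{r+1}$ wherever the fiber of $f$ consists of $r+1$ reduced points. So (3.2)(3) gives its cycle.

The last assertion follows from (4.1.1). Indeed, over a generic point of $N_{r+1}$, the map $h$ is the blowup of a one-dimensional scheme, and so is finite. ∎

**Lemma (4.3)** *Let $f$ be generic, and let $1\le r\le d-3$. Put*
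$$J:=F_r/F_{r-1},\qquad O:=R/F_{r-1},\qquad E:=H^0(H_r,\mathcal O),$$
*and write $M^\vee:=\operatorname{Ext}^r_R(M,R)$. Then $E\cdot O^\vee=J^\vee$ and $J\cdot O^\vee=E^\vee$.*

**Proof.** By (2.3.1), we have $E^\vee=H^0(\mathcal O(3))$ and $J^\vee=H^0(\omega_{H_r/Y}(D))=H^0(\mathcal O(1))$. So $J\cdot J^\vee=E^\vee$ by (2.7)(2). Since $JE=J$, the second equation follows from the first.

The traces $\operatorname{tr}(a)$ on $T$ lie in $E$, and
$$\operatorname{tr}(a)\,(1\wedge a_2\wedge\dots\wedge a_r)=a\wedge a_2\wedge\dots\wedge a_r+\sum_i1\wedge a_2\wedge\dots\wedge aa_i\wedge\dots\wedge a_r.$$
So it suffices to show that $O^\vee$ contains every alternant $\alpha=1\wedge a_2\wedge\dots\wedge a_r$.

The quotient $J^\vee/O^\vee=\operatorname{Ext}^{r+1}(R/F_r,R)$ has $\nu$ as its only associated point. We may therefore use the coordinates $g_0,\dots,g_r$ from the proof of (2.6). There $O^\vee$ consists of the forms on the axes that have at most simple poles and whose residues sum to zero.

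On the $j$-th axis, the universal subscheme consists of the points indexed by $I:=\{0,\dots,r\}-\{j\}$. Let $e_I$ be the corresponding basis of $\det T$, and let $\gamma_i$ be the value of the Jacobian $\gamma$ at the $i$-th point of $\operatorname{Spec}C$. Up to units independent of $j$, the section $e_I^3$ of $\omega_{H_r/Y}$ and the function $\delta(e_I^2)$ are
$$\prod_{i\in I}\gamma_i^{-1}\cdot\Bigl(\bigwedge_{i\in I}dg_i\Bigr)^{-1}\quad\text{and}\quad\gamma_jg_j.$$
So, up to a common unit, $e_I$ corresponds to the form $(-1)^jdg_j/g_j$. Hence the sum of the residues of $\alpha$ is a multiple of the value of $1\wedge\alpha$ on the $r+1$ points. That value is zero. ∎

## 5. Maps of higher corank

In this section the ground field is $\mathbb C$. Define the generic map in $t$ variables as in (2.3), with $f_i=x_i^d+\cdots$ for $1\le i\le t$, and with $f_0$ of degree less than $e$. It is a finite map of affine spaces, of codimension 1 and corank at most $t$.

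**Theorem (5.1)** *Let $f$ be the generic map in $t$ variables.*

(1) *If $t=3$ and $d\ge r\gg0$, then $\mathrm{Hilb}^r_f$ is not Cohen–Macaulay.*

(2) *If $t=4$ and $d>365$, then $N_{365}$ is neither equidimensional nor Cohen–Macaulay.*

(3) *Let $t=5$, $d\ge10$, $e>5d$, and $r=d^5-9$. Then every irreducible component of $N_r$ has codimension $r$, but $N_r$ has an embedded component.*

**Proof.** (1) The scheme $\mathrm{Hilb}^r_f$ is a bundle of affine spaces over $\mathrm{Hilb}^r(\mathbb A^3)$. The latter is connected and has a component of dimension $3r$. By Iarrobino [15], it has a larger one for $r\gg0$.

(2) Take $f_i=x_i^d-1$ for $i\ge1$, and take $f_0$ vanishing at exactly 365 of their common zeros. At this point, $N_{365}$ is smooth of codimension 365. Now let $\mathfrak m:=(x_1,\dots,x_4)$. The locus where all five $f_i$ lie in $\mathfrak m^5$ has codimension $5\binom84=350$. Counting modulo $\mathfrak m^{10}$ shows that the fibers over it have length at least $\binom{13}4-350=365$. So $N_{365}$ is not equidimensional. It is connected, being homogeneous for a positive grading of $R$.

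(3) Put $\lambda:=f_0\tau\in C^*$. The ideal of $N_r$ is generated by the $10\times10$ minors of the matrix $(\lambda(ab))$, where $a$ and $b$ run through the monomials. Since $e>5d$, the form $\lambda$ ranges over all of $C^*$ as $f_0$ varies. Let $Y^\circ$ be the open set where $C$ is étale. There $N_r$ is, étale locally, a reduced union of coordinate subspaces of codimension $r$.

At any point of $N_r$, the form $\lambda$ factors through a Gorenstein quotient $Z$ of the fiber of $C$, of some length $j\le9$. The tuples $(Z,f_0,\dots,f_5)$ with this property form a bundle of affine spaces over the Gorenstein locus of $\mathrm{Hilb}^j(\mathbb A^5)$. That locus is irreducible for $j\le13$ [5], and the bundle has points over $Y^\circ$. So $N_r\cap Y^\circ$ is dense in $N_r$. Thus $N_r$ is generically reduced, of pure codimension $r$.

Restricted to polynomials of degree at most 3, $\lambda$ is a cubic form in six variables; evaluation at a point $p$ corresponds to $(1,p)^3$. Let $\Psi$ be the polynomial of Lemma (5.2). On $N_r\cap Y^\circ$, the form $\lambda$ is a combination of nine evaluations. So $\Psi(\lambda)$ vanishes on the set $N_r$.

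However, $\Psi(\lambda)$ is not in the ideal of $N_r$. To see this, set $f_i=x_i^d$ for $i\ge1$, and set $\lambda(a)=s^{\deg a}\lambda_0(a)$, where $s$ is a variable and $\Psi(\lambda_0)\ne0$. Then $\Psi(\lambda)=s^{25}\Psi(\lambda_0)$. Ten distinct monomials in five variables have total degree at least $0+5+8=13$. So every $10\times10$ minor is divisible by $s^{26}$. Hence $N_r$ is not reduced, and it has an embedded component. ∎

**Lemma (5.2)** *There is a nonzero polynomial $\Psi$ of degree 10 on $\operatorname{Sym}^3\mathbb C^6$ that vanishes on every linear combination of nine cubes and satisfies $\Psi(g\lambda)=(\det g)^5\Psi(\lambda)$ for $g\in GL_6$.*

**Proof.** Let $v=(v_1,\dots,v_{10})$ be a $6\times10$ matrix of rank 6. Its kernel $K$ has dimension 4 and a canonical volume element. Let $\phi(v)$ be the determinant of the coordinatewise product $\operatorname{Sym}^2K\to\mathbb C^{10}$. This function extends to a polynomial, since the matrices of lower rank have codimension 5. It is nonzero, since ten general points of $\mathbb P^3$ lie on no quadric.

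We have $\det\operatorname{Sym}^2K=(\det K)^5$. So $\phi(gv)=(\det g)^5\phi(v)$. Scaling a column by $z$ multiplies $\phi$ by $z^{5-2}$, and exchanging two columns multiplies it by $(-1)^{5+1}$. Hence $\phi(v)=\tilde\phi(v_1^3,\dots,v_{10}^3)$ for a symmetric multilinear form $\tilde\phi$.

If $v_1=v_2$, then $K$ contains $\kappa=(1,-1,0,\dots,0)$. The four-dimensional space $\kappa K$ maps into a plane, so $\phi(v)=0$. Thus $\Psi(\lambda):=\tilde\phi(\lambda,\dots,\lambda)$ has the required properties. ∎

**Remark (5.3)** An invariant of this degree is known as the equation of the Iliev–Ranestad divisor; see Jelisiejew [16]. Ten points in $\mathbb A^5$, with least alternating degree 13, also occur in Ercan's counterexamples to Haiman's conjectures [10].

## 6. Tautological bundles

Throughout this section, $\Phi$ is a tensor product of exterior powers and divided powers $\Gamma^a$, of total degree $l\ge0$.

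**Theorem (6.1)** *Let $m,n\ge0$.*

(1) *We have $H^i(\mathbb H_n,\Phi(T^*)(m))=0$ for $i\ge\max(l,1)$.*

(2) *If $m\ge1$, then the products of $m$ alternants span $H^0(\mathbb H_n,\mathcal O(m))$.*

**Proof.** For $m=0$, assertion (1) holds over every algebraically closed field by Proposition (6.6) below. It follows over $\mathbb Z$, because the top nonzero cohomology commutes with base change and is finitely generated in each bidegree.

Let $A$ be the module of polynomials of degree less than $n$. The surjection $A\otimes\mathcal O\to T$ has an exact Eagon–Northcott complex
$$\cdots\to{\textstyle\bigwedge^{n+2}}A\otimes\Gamma^2T^*\to{\textstyle\bigwedge^{n+1}}A\otimes T^*\to{\textstyle\bigwedge^n}A\otimes\mathcal O\to\mathcal O(1)\to0.$$
Its $j$-th term has degree $j$ in $T^*$. Tensoring with $\Phi(T^*)(m)$ therefore carries (1) from $m$ to $m+1$.

Also $H^j(\Gamma^jT^*(m))=0$ for $j\ge1$. So $\bigwedge^nA\otimes H^0(\mathcal O(m))$ maps onto $H^0(\mathcal O(m+1))$. Finally, restrict to ordered tuples of distinct points. A function on $\mathbb H_n$ becomes a symmetric polynomial, so its product with an alternant is a sum of alternants. This gives (2). ∎

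**Notation (6.2)** Let $k$ be $\mathbb Z$ or an algebraically closed field. Let $P_n$ and $Q_n$ be the rings of symmetric polynomials over $k$ in $x_1,\dots,x_n$ and in $y_1,\dots,y_n$. The characteristic polynomials of $x$ and $y$ on $T$ define a proper map $\mathbb H_n\to\operatorname{Spec}(P_n\otimes Q_n)$. Everything is bigraded by the degrees in $x$ and $y$, and we write characters in $q$ and $t$.

Let $L_n\subset\mathbb H_n$ be the locus of subschemes supported on the line $y=0$. It is the zero set of the irrelevant ideal $\mathfrak q$ of $Q_n$. Over a field, $L_n$ has a filtration by closed sets whose differences are affine spaces of dimension $n$; they are Gröbner cells, ordered by their leading Plücker coordinates. Also, for $n\ge1$, the subschemes supported at the origin form a set of dimension $n-1$. See [9], and [7] for arbitrary fields. In particular, coherent sheaves on $\mathbb H_n$ have no cohomology in degrees $\ge n$.

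Put $\mathcal F_n:=\Phi(T_n^*)\otimes\omega_{\mathbb H_n}$; the second factor only shifts the grading. Put
$$W_n:=H^n_{L_n}(\mathbb H_n,\mathcal F_n),\qquad W:=\bigoplus_nW_n,\qquad V:=H^1_{L_1}(\mathbb A^2,\omega).$$
Thus $V$ has the basis $x^iy^{-j}dx\wedge dy$ with $i\ge0$ and $j\ge1$.

**Lemma (6.3)** (1) *Over $\mathbb Z$, the module $W_n$ is free of finite rank in each bidegree, and its formation commutes with base change.*

(2) *Over a field, $\mathbf R\mathrm{Hom}_{Q_n}(k,W_n)\cong k\otimes^{\mathbf L}_{Q_n}\mathbf R\Gamma(\mathcal F_n)$. So the injective dimension of $W_n$ over $Q_n$ is the largest $i$ with $H^i(\mathcal F_n)\ne0$.*

(3) *There is a polynomial $g(u)$ of degree at most $l$, equal to $1$ if $l=0$, such that*
$$\sum_nu^n\operatorname{ch}W_n=g(u)\sum_nu^n\operatorname{ch}{\textstyle\bigwedge^n}V.$$

**Proof.** Over a field, each cell of $L_n$ is affine and smooth of codimension $n$. So $H^i_{L_n}(\mathcal F_n)=0$ for $i\ne n$. Over $\mathbb Z$, represent $\mathbf R\Gamma(\mathcal F_n)$ by a finite complex of finite free bigraded $P_n\otimes Q_n$-modules. Tensoring it with $H^n_{\mathfrak q}(Q_n)[-n]$ computes the cohomology with supports in $L_n$. In each bidegree, the result is a finite complex of free abelian groups of finite rank. This gives (1).

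We have $W_n=\mathbf R\Gamma_{\mathfrak q}\mathbf R\Gamma(\mathcal F_n)[n]$. The self-duality of the Koszul resolution of $k$ gives the formula in (2). The rest of (2) follows from the graded Nakayama lemma, since $W_n$ is $\mathfrak q$-torsion.

The same complex shows that $\operatorname{ch}W_n$ is the expansion in $q$ and $t^{-1}$ of the rational function $(-1)^n\chi(\mathcal F_n)$. By the torus localization formula, $\chi(\mathcal F_n)$ is obtained from $\chi(\Phi(T_n))$ by inverting $q$ and $t$. Arbesfeld [2, Prop. 2.2] proved that
$$\sum_nu^n\chi(\Phi(T_n))=g_0(u)\,\exp\sum_{j\ge1}\frac{u^j}{j(1-q^j)(1-t^j)},$$
where $g_0$ is a polynomial in $u$ of degree at most $l$, equal to $1$ if $l=0$. He treats products of exterior powers, and the character of $\Phi$ is an integral combination of such products of degree $l$. Replace $(u,q,t)$ by $(-u,q^{-1},t^{-1})$. Since $\operatorname{ch}V=-1/\bigl((1-q^{-1})(1-t^{-1})\bigr)$, we obtain (3). ∎

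**Lemma (6.4)** *There are natural $P_n\otimes Q_n$-linear maps $V\otimes W_{n-1}\to W_n$ that make $W$ a module over $\bigwedge V$.*

**Proof.** By the Künneth formula, $V\otimes W_{n-1}$ is the $n$-th cohomology of $\omega\boxtimes\mathcal F_{n-1}$ with supports in $L_1\times L_{n-1}$. On $\mathbb G_n$, we have $\rho^{-1}(L_1\times L_{n-1})=\sigma^{-1}L_n$. The pullback of forms and the inclusion $T_{n-1}^*\subset T_n^*$ give a map
$$\rho^*(\omega\boxtimes\mathcal F_{n-1})\to\omega_{\mathbb G_n}\otimes\sigma^*\Phi(T_n^*).$$
Define the action by pulling back along $\rho$, applying this map, and then applying the trace $\mathbf R\sigma_*\omega_{\mathbb G_n}\to\omega_{\mathbb H_n}$.

We must show that each $v\in V$ acts with square zero. By (6.3)(1), it suffices to prove anticommutativity over $\mathbb C$. Let $U\subset\mathbb H_n$ be the open set of curvilinear subschemes. By Briançon [3], $U\cap L_n$ is dense in $L_n$. So $L_n-U$ has codimension greater than $n$, and $W_n$ injects into $H^n_{L_n\cap U}(U,\mathcal F_n)$.

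Let $U'$ be the scheme of flags $Z_{n-2}\subset Z_{n-1}\subset Z_n$ with $Z_n\in U$. Étale locally, $Z_n$ is given by a monic polynomial in one variable, and $U'$ is obtained by splitting off two linear factors in order. So $U'$ is finite and flat over $U$, and exchanging the factors defines an involution of $U'$ over $U$.

Over $U$, the composite $V\otimes V\otimes W_{n-2}\to W_n$ is the pullback along $U'\to\mathbb A^2\times\mathbb A^2\times\mathbb H_{n-2}$, followed by a map of vector bundles on $U$. Over reduced subschemes, that map is a sum over ordered pairs of points. Hence it is invariant under the involution. The involution sends $v\otimes v'$ to $-v'\otimes v$, because $V$ lies in cohomological degree 1. So $v$ and $v'$ anticommute. ∎

**Lemma (6.5)** *Over a field, $W$ is a free $\bigwedge V$-module, generated by $W_0,\dots,W_l$.*

**Proof.** First let $l=0$. Extend scalars from $P_n$ to $k[x_1,\dots,x_n]$, and invert the differences $x_i-x_j$. Then $W_n$ becomes a localization of $V^{\otimes n}$, and the action map $V^{\otimes n}\to W_n$ is given by antisymmetrization. So $\bigwedge^nV\to W_n$ is injective. It is bijective by (6.3)(3).

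In general, the part of degree $n$ of $\operatorname{Tor}^{\bigwedge V}(k,W)$ is the homology of the Cartan complex
$$K_n(\Phi)\colon\quad0\to\Gamma^nV\otimes W_0\to\dots\to\Gamma^mV\otimes W_{n-m}\to\dots\to W_n\to0.$$
We prove by induction on $n$, for all $\Phi$ at once, that this complex of $P_n$-modules has no homology in positive degrees. We may assume that $l>0$, so that $W_0=0$, and that $n\ge2$.

Let $\Delta\subset\operatorname{Spec}P_n$ be the locus of polynomials with only one root. Given $n=n'+n''$ with $n',n''>0$, let $P'$ be $P_{n'}\otimes P_{n''}$ with the resultant inverted. These algebras form an étale cover of the complement of $\Delta$. Over $P'$, the universal subscheme splits in two. So $\mathbb H_n$, $L_n$, and $\mathbb G_n$ become the corresponding open parts of
$$\mathbb H_{n'}\times\mathbb H_{n''},\qquad L_{n'}\times L_{n''},\qquad(\mathbb G_{n'}\times\mathbb H_{n''})\sqcup(\mathbb H_{n'}\times\mathbb G_{n''}).$$

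There is a natural decomposition $\Phi(M'\oplus M'')=\bigoplus\Phi'(M')\otimes\Phi''(M'')$ into functors of the same kind. Likewise $\Gamma^mV$ contributes the modules $\Gamma^{m'}V\otimes\Gamma^{m''}V$ with $m'+m''=m$. The differential becomes the sum of the two actions, with the Künneth sign. Thus
$$K_n(\Phi)\otimes_{P_n}P'\cong\bigoplus\bigl(K_{n'}(\Phi')\otimes_kK_{n''}(\Phi'')\bigr)\otimes_{P_{n'}\otimes P_{n''}}P'.$$
By induction, the positive homology of $K_n(\Phi)$ is therefore supported on $\Delta$.

Next we claim that
$$H^i_\Delta(\Gamma^mV\otimes W_{n-m})=0\quad\text{for }i<m<n.\tag{6.5.1}$$
Since $V$ is free over $k[x]$, the module $\Gamma^mV$ is a sum of modules $P_{m_1}\otimes\dots\otimes P_{m_s}$, and so is free over $P_m$. Hence $\Gamma^mV\otimes W_{n-m}$ is a sum of copies of $W_{n-m}[e_1,\dots,e_m]$, where the $e_i\in P_m$ are the elementary symmetric functions. The reduced preimage of $\Delta$ in $\operatorname{Spec}(P_m\otimes P_{n-m})$ is finite over $\operatorname{Spec}P_{n-m}$. So its ideal contains a monic polynomial in each $e_i$ over $P_{n-m}$. These $m$ polynomials form a regular sequence on the module, and the claim follows.

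By (6.5.1), $\mathbf R\Gamma_\Delta K_n(\Phi)$ has no cohomology in negative degrees. If $m>0$ were the largest index with $H_m(K_n(\Phi))\ne0$, this homology would be its cohomology in degree $-m$. So there is no such $m$, and the induction is complete.

Thus $\operatorname{Tor}_1$ vanishes, and the graded module $W$ is free. Put $\overline W_j:=W_j/VW_{j-1}$. Then $\sum u^j\operatorname{ch}\overline W_j=g(u)$ by (6.3)(3). So $\overline W_j=0$ for $j>l$. ∎

**Proposition (6.6)** *Over an algebraically closed field, $H^i(\mathbb H_n,\Phi(T^*))=0$ for $i\ge\max(l,1)$.*

**Proof.** By (6.3)(2), we must show that $W_n$ has injective dimension less than $\max(l,1)$ over $Q_n$. The $\mathfrak q$-torsion injectives are the direct sums of copies of the graded dual of $Q_n$. Since $Q_a\otimes Q_b$ is finite and free over $Q_{a+b}$, a tensor product over $k$ of such injectives is again one.

As a $k[y]$-module, $V$ is a sum of copies of the graded dual $I$ of $k[y]$. The module $\bigwedge^aI$ is the graded dual of $\bigwedge^ak[y]$, which is free over $Q_a$ on the Vandermonde determinant. So $\bigwedge^mV$ is injective over $Q_m$. This settles the case $l=0$.

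Let $l>0$. By (6.5), $W_n$ has a filtration by $Q_n$-submodules with quotients
$${\textstyle\bigwedge^{n-j}}V\otimes\overline W_j,\qquad1\le j\le\min(l,n).$$
Since $H^j(\mathbb H_j,\mathcal F_j)=0$, we have $\operatorname{Ext}^j_{Q_j}(k,W_j)=0$. The ring $Q_j$ has global dimension $j$, so the same holds for the quotient $\overline W_j$. Thus $\overline W_j$ has injective dimension at most $j-1$. Hence each quotient of the filtration has injective dimension at most $l-1$ over $Q_n$, and so does $W_n$. ∎
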